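\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\cyl}{\mathcal{C}}
\newcommand{\df}{\partial}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\Area}{Area}

\title[Invariance in Seifert fibered spaces]{A Short Proof of Invariance for Legendrian Contact Homology in Seifert Fibered Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Licata and Sabloff attached a differential graded algebra to a Legendrian knot in a Seifert fibered space with a transverse invariant contact structure, and showed that its stable tame isomorphism type is a Legendrian invariant. We give a short, self-contained proof. Instead of following discs through Reidemeister and teardrop moves, we apply $\df^2=0$ to the link formed by two nearby knots. A quotient of the algebra of this link is, after a triangular change of generators, a stabilization of the algebra of either knot. The same argument covers isotopies that cross exceptional fibers.
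\end{abstract}

\maketitle

\section{Introduction}

Legendrian contact homology belongs to Symplectic Field Theory \cite{egh}. Chekanov \cite{chv} gave it a combinatorial form for knots in the standard contact $\rr^3$, as a differential graded algebra (DGA) whose differential counts polygons in a knot diagram. His construction has been adapted to several closed manifolds in which the Reeb orbits are the fibers of a map to a surface. Sabloff \cite{sab} treated circle bundles, and Licata \cite{lic} treated lens spaces. Licata and Sabloff \cite{ls} then treated all closed oriented Seifert fibered spaces over oriented bases with transverse invariant contact structures, which they call \dfn{contact Seifert fibered spaces}. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{thm}[Licata--Sabloff]\label{thm:main}
The labeled Lagrangian diagram of a Legendrian knot $K$ in a contact Seifert fibered space combinatorially determines a DGA $(\alg(K),\df)$, the \dfn{low-energy Legendrian contact homology algebra}. Legendrian isotopic knots have stable tame isomorphic algebras.
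\end{thm}

We prove the theorem with rational gradings and coefficients in $\zz_2[T^{\pm1}]$. Extending scalars gives the algebra of \cite{ls} over $\zz_2[\qq]$. Setting $T=1$ gives the cyclically graded algebra used in the applications there.

The original proof splits an isotopy into moves, and refers to \cite{sab} for the double and triple point moves. Crossing an exceptional fiber produces a further ``teardrop'' move. For this move, discs in the old diagram are matched with families of discs in the new one, indexed by ordered partitions. A tame isomorphism is then built by induction and corrected by Chekanov's homotopy argument. Combinatorial invariance proofs in related settings also proceed move by move; see \cite{en,er}.

The proof below never matches the discs of two diagrams. Given nearby knots $K_0$ and $K_1$, with $K_1$ slightly above $K_0$, we take the algebra of the link $K_0\cup K_1$ and set certain generators equal to $0$ or $1$. The result $\cyl$ contains both $\alg(K_0)$ and $\alg(K_1)$ as sub-DGAs. The leading terms of its differential come from embedded bigons and triangles in a plane, and they pair off the generators outside either subalgebra. Thus $\cyl$ is a common stabilization. Triple points and teardrops need no treatment of their own, and there is no homotopy argument. The outside results we use are the theorems of Stokes, de Rham and Gauss--Bonnet, multijet transversality, and the Legendrian neighborhood theorem.

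Several ingredients are borrowed. The algebra is that of \cite{sab,ls}, and the proof of $\df^2=0$ is Chekanov's cutting and gluing argument, as adapted in those papers. Thin discs between parallel copies of a knot go back to Mishachev \cite{mis}. Ng, Rutherford, Shende, Sivek and Zaslow \cite{nrssz} showed that the chord at the minimum of a push-off acts as a unit, which is the reason for setting it equal to $1$. Such chords also serve as continuation elements, for instance in \cite{liu}, where stable tame invariance is an input. Ekholm, Etnyre and Sullivan \cite{ees} obtain invariance from the DGA of an auxiliary Legendrian one dimension higher, and $\cyl$ resembles the mapping cylinder algebras of \cite{ek,pr}. Our contribution is to obtain such a cylinder from a link in the same $3$-manifold, and to use it for all moves at once.

Section~\ref{sec:geom} fixes notation, and Section~\ref{sec:links} introduces chords and polygons. Section~\ref{sec:dga} defines the algebra and identifies it with that of \cite{ls}, and Section~\ref{sec:ex} gives an example. We prove that $\df$ is a differential in Section~\ref{sec:d2} and prove invariance in Section~\ref{sec:inv}.

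\section{Contact Seifert Fibered Spaces}\label{sec:geom}

Let $\Pi:M\to\Sigma$ be a contact Seifert fibered space. As in \cite{ls}, the Reeb flow of the contact form $\alpha$ is the circle action. We rescale $\alpha$ so that regular fibers have length $1$. The orbifold $\Sigma$ carries an area form $\omega$ with $\Pi^*\omega=d\alpha$, and all areas are measured with $\omega$. The total area is $-e(M)$, where $e(M)$ is the rational Euler number. Put
\[\mu=-\chi_{orb}(\Sigma)/e(M).\]

Each $v\in\Sigma$ is the center of a \dfn{chart} $B=\widetilde B/\zz_m$, where $\widetilde B$ is a closed round disc and
\[\Pi^{-1}(B)=(\widetilde B\times S^1)/\zz_m.\]
The group acts faithfully by rotations on each factor, and $v$ is \dfn{exceptional} of order $m$ if $m>1$. The form $\alpha$ lifts to a connection on $\widetilde B\times S^1$ with curvature $\omega$.

In a circle bundle with connection $\alpha$ and curvature $\omega$, suppose that a $1$-cycle $Z$ projects to the boundary of a $2$-chain $S$. Stokes' theorem gives
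\begin{equation}\label{eq:hol}
\int_Z\alpha\equiv\Area(S)\pmod{\zz}.
\end{equation}
In $M$ the same congruence holds modulo $\qq$, as one sees by subdividing $S$ and taking preimages in charts.

Finally, fix simple closed curves $X_i$ in general position that form a basis for the first homology of the underlying surface and have rational holonomy. Such curves exist because a small isotopy changes holonomy by the area swept out. The curves used in \cite{ls} have holonomy zero.

\section{Legendrian Links in Seifert Fibered Spaces}\label{sec:links}

\subsection{Chords and Diagrams}\label{ssec:chords}

Let $L\subset M$ be an oriented Legendrian link, with \dfn{diagram} $\Gamma=\Pi(L)$. A \dfn{chord} is a Reeb trajectory $c$ of length $0<\ell(c)<1$ whose endpoints, the \dfn{source} and the \dfn{sink}, lie on $L$. Continuing from the sink for time $1-\ell(c)$ gives the \dfn{complementary} chord $\bar c$.

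Take a small chart centered at $v\in\Gamma$. The preimage of $L$ in $\widetilde B\times S^1$ consists of finitely many arcs, called \dfn{strands}. Each projects to a properly embedded arc through the center of $\widetilde B$, and $\zz_m$ permutes the strands freely. The chords over $v$ correspond to the $\zz_m$-orbits of ordered pairs $(A,A')$ of distinct strands. A chord is \dfn{transverse} if the projections of $A$ and $A'$ are transverse at the center, and \dfn{quadratic} if they have an ordinary quadratic tangency there.

The link is \dfn{mild} if each chord is transverse or quadratic. A mild link may have triple points and may meet exceptional fibers. The link is \dfn{generic} if it misses the exceptional fibers and $\Gamma\cup\bigcup X_i$ has only transverse double points.

The Legendrian neighborhood theorem \cite[Theorem 6.2.2]{gei} identifies a neighborhood of any Legendrian knot $K$ with a neighborhood of the zero section in $J^1K$, so that $\alpha=dz-\nu\,ds$. The Legendrian knots near $K$ are then the $1$-jets $j^1f$ of small functions $f$. Locally, $(s,\nu)$ are coordinates on $\widetilde B$, and $j^1f$ projects to the graph of $f'$. Hence the jets of the projection at distinct points of $K$ can be varied independently, and multijet transversality applies. In particular, generic knots are open and dense, and a knot can be perturbed into general position with respect to finitely many given generic knots.

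\begin{lem}\label{lem:mild}
Legendrian isotopic generic knots are joined by a path of mild knots.
\end{lem}

\begin{proof}
Each of the following has codimension $2$, so a generic path avoids it:
\begin{enumerate}
\item two points of the knot lie on one regular fiber, and their projected branches have a tangency that is not quadratic;
\item two points of the knot lie on exceptional fibers;
\item one point lies on an exceptional fiber, and the projection of its strand has curvature zero at the center of $\widetilde B$.
\end{enumerate}
Along such a path, a chord in an exceptional fiber joins two strands whose projections differ by a nontrivial rotation. They are transverse unless the rotation is a half-turn. In that case they bend in opposite directions, so the chord is quadratic.
\end{proof}

\subsection{Polygons}

Suppose now that $L$ is generic.

\begin{defn}
A \dfn{polygon} is an orientation-preserving map $u:(P,\df P)\to(\Sigma,\Gamma)$, up to reparametrization, where $P$ is a closed disc with finitely many marked boundary points, called \dfn{corners}. We require that:
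\begin{enumerate}
\item at each preimage of an exceptional point of order $m$, the map is modeled on $z\mapsto z^m$;
\item each corner maps to a crossing, where it covers one quadrant (a \dfn{convex} corner) or three (an \dfn{obtuse} corner);
\item at all other points, $u$ is an immersion.
\end{enumerate}
\end{defn}

At a corner, the oriented boundary passes from an incoming branch of $L$ to an outgoing one. The \dfn{label} of the corner is the chord from the outgoing branch to the incoming one. This labels the quadrants at a crossing alternately by $c$ and $\bar c$, and an obtuse corner has the label of its two outer quadrants. The \dfn{weight} of a polygon with labels $c_1,\dots,c_k$, where $k\geq0$, is
\[w(u)=\Area(u)+\sum_j\ell(c_j).\]

\begin{lem}\label{lem:weight}
The weight is a positive integer. There are finitely many polygons of weight $1$.
\end{lem}

\begin{proof}
By (1), $u$ lifts locally to the discs $\widetilde B$, so $M$ pulls back to a circle bundle with connection over $P$. Lift $\df P$ along $L$, and close it up by traversing the labels backwards. The integral of $\alpha$ over this loop is $-\sum\ell(c_j)$, so the positive number $w(u)$ is an integer by \eqref{eq:hol}.

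Triangulate $\Sigma$ with $\Gamma$ in the $1$-skeleton and the exceptional points among the vertices. A polygon of weight $1$ has area at most $1$. It is therefore glued from a bounded number of copies of the triangles, which can be done in finitely many ways.
\end{proof}

The number of preimages of a point under $u$, counted with multiplicity, is locally constant off $u(\df P)$. We will use two consequences.
\begin{itemize}
\item[(D1)] If a connected open set misses $u(\df P)$ and has area greater than $\Area(u)$, then it misses $u(P)$.
\item[(D2)] A polygon immersed in the plane whose boundary is a simple closed curve is the embedded disc bounded by that curve. Indeed, the number of preimages is the winding number.
\end{itemize}

\section{The Differential Graded Algebra}\label{sec:dga}

\subsection{The Algebra}

Let $L$ be a generic link with components $L_i$, and choose a base point on each $L_i$ away from the chords. Let $\alg(L)$ be the free unital associative algebra over $\zz_2[T^{\pm1}]$ generated by the chords of $L$.

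An \dfn{elementary change} of generators replaces one generator $c$ by a homogeneous element $T^kc+h$, where $h$ does not involve $c$. Two DGAs are \dfn{tame isomorphic} if, after finitely many elementary changes, there is a DGA isomorphism matching their generators. A \dfn{stabilization} adjoins finitely many pairs of generators $a,b$ with $\df a=b$ and $\df b=0$. Two DGAs are \dfn{stable tame isomorphic} if they have tame isomorphic stabilizations. This is an equivalence relation.

\subsection{The Grading}

Fix an orbifold metric on $\Sigma$, with Gauss curvature form $G$. By the definition of $\mu$, the form $G/\pi-2\mu\omega$ has integral zero, so it equals $d\beta$ for some $1$-form $\beta$. For an immersed path $\gamma$ in $\Sigma$, with geodesic curvature $k_g$, set
\[\rho(\gamma)=\frac1\pi\int_\gamma k_g+\int_\gamma\beta.\]
This is additive and changes sign when $\gamma$ is reversed, so it extends to $1$-chains in $L$ by projection. Add a closed form to $\beta$ so that $\rho(X_i)=0$ for all $i$.

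Let $S$ be either a polygon or a region of $\Sigma\setminus(\Gamma\cup\bigcup X_i)$, with interior angles $\pi\theta_j$. The Gauss--Bonnet theorem says that
\begin{equation}\label{eq:gb}
\rho(\df S)=2\chi_{orb}(S)-\sum_j(1-\theta_j)-2\mu\Area(S).
\end{equation}
For a polygon, the pulled-back metric is smooth and $\chi_{orb}=1$.

Let $\pi\theta(c)$ be the angle of a quadrant labeled $c$, so that $\theta(c)+\theta(\bar c)=1$. Join each endpoint of $c$ to the base point of its component by the positively oriented arc starting at the base point. Let $\gamma_c$ be the arc to the source minus the arc to the sink. For a knot, $\gamma_c$ is a path from sink to source. Define
\[|c|=\rho(\gamma_c)+2\mu\ell(c)-\theta(\bar c).\]
When the numbers $\rho(L_i)$ all agree, as they do for a knot, set $|T|=-\rho(L_i)$.

\subsection{The Differential}

For a chord $x$, let $\Delta(x)$ be the set of polygons of weight $1$ with only convex corners, one of which is distinguished and labeled $\bar x$. If the labels of $u\in\Delta(x)$ are $\bar x,y_1,\dots,y_k$ in order, we call the $y_j$ the \dfn{letters} of $u$. The condition $w(u)=1$ reads
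\begin{equation}\label{eq:area}
\ell(x)=\Area(u)+\sum_j\ell(y_j).
\end{equation}
Let $n_i(u)$ be the signed number of times the boundary passes the base point of $L_i$. Define
\[\df x=\sum_{u\in\Delta(x)}T^{\sum_i n_i(u)}\,y_1\cdots y_k,\]
and extend by linearity and the Leibniz rule. The sum is finite by Lemma~\ref{lem:weight}.

\begin{thm}\label{thm:d2}
For every generic link, $\df^2=0$. If the numbers $\rho(L_i)$ agree, then $\df$ has degree $-1$.
\end{thm}

\begin{thm}\label{thm:inv}
Legendrian isotopic generic knots have stable tame isomorphic algebras.
\end{thm}

Together with the identification below, these results prove Theorem~\ref{thm:main}.

\subsection{Choices and Comparison with the Original Definition}

Let $L=K$ be a knot. Moving the base point replaces each $\gamma_c$ by $\gamma_c+k_cK$ for some integer $k_c$. Its effect on the grading and the differential is that of the elementary changes $c\mapsto T^{-k_c}c$. The other capping paths allowed in \cite{ls} rescale the generators in the same way.

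In \cite{ls}, one chord $a$ is preferred at each crossing, and each region $R$ is labeled by its \dfn{defect}
\[n(R)=-\Area(R)+\sum_{\text{corners}}\pm\ell(a).\]
The sign is negative at quadrants that we label $a$ and positive at those we label $\bar a$. The \dfn{rotation} of $R$ is $r(R)=\chi_{orb}(R)-\frac14\#\{\text{corners}\}$. Both extend linearly to $2$-chains made of regions.

Choose such a chain $S$ whose boundary is $\gamma_c$ plus a combination of the $X_i$, and sum \eqref{eq:gb} over $S$. The quantities $\theta-\frac12$ alternate in sign around a crossing. They therefore cancel wherever $\df S$ goes straight, and leave $\theta(\bar c)-\frac12$ at the corner of $\gamma_c$. Doing the same for a chain $S_K$ with $K$ in place of $\gamma_c$, we find
\begin{equation}\label{eq:cap}
\begin{split}
|c|&=2r(S)-\tfrac12+2\mu\bigl(\ell(c)-\Area(S)\bigr),\\
\rho(K)&=2r(S_K)-2\mu\Area(S_K).
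\end{split}
\end{equation}
These numbers do not depend on the metric or on $\beta$, and they are rational by the version of \eqref{eq:hol} in $M$. The terms $\pm\ell(a)$ cancel in the same way. So $\ell(c)-\Area(S)$ equals $n(S)$ if $c$ is preferred and $n(S)+1$ otherwise, while $-\Area(S_K)=n(S_K)$. Thus \eqref{eq:cap} is the grading of \cite[Section 4.2]{ls}.

The differential in \cite{ls} counts polygons with convex corners for which the defect $\ell(x)-\sum\ell(y_j)-\Area(u)$ vanishes. This is condition \eqref{eq:area}. It can be checked from the labeled diagram: if $S_u$ is the $2$-chain of $u$, then $w(u)+n(S_u)$ is the number of corners whose label is not preferred. Finally, give $t^q\in\zz_2[\qq]$ degree $q$ and substitute $T=t^{-\rho(K)}$. Each word then carries the unique power of $t$ for which $\df$ has degree $-1$, as in \cite[Section 6.1]{ls}. So we recover the algebra of Licata and Sabloff.

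\section{An Example}\label{sec:ex}

Suppose that a small loop of $\Gamma$, away from the base point, surrounds an exceptional point of order $m$ and has one convex corner labeled $c$. The disc it bounds is not a polygon, but its $m$-fold branched cover is. If this $m$-gon has weight $1$, it contributes $c^{m-1}$ to $\df\bar c$. It contributes once, since the $m$ choices of distinguished corner differ by reparametrization.

For $m=2$, such a loop is born when the knot crosses the exceptional fiber. Then $\ell(c)$ is near $\frac12$, the weight is $1$, and $\df\bar c=c+\cdots$. In $\widetilde B$, two arcs have passed through a quadratic tangency and created a bigon. For $m=3$, three pairwise transverse arcs pass through a triple point, and no chord is born. In general, the proof of invariance only looks at the strands two at a time.

\section{Proof that $\df$ is a Differential}\label{sec:d2}

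\subsection{The Degree of $\df$}

For $u\in\Delta(x)$, the boundary of $u$ is the chain $\gamma_x-\sum\gamma_{y_j}+\sum n_i(u)L_i$. By \eqref{eq:gb} and \eqref{eq:area}, the value of $\rho$ on it is
\[1+\theta(\bar x)-\sum_j\theta(\bar y_j)-2\mu\Bigl(\ell(x)-\sum_j\ell(y_j)\Bigr).\]
Rearranging gives
\begin{equation}\label{eq:deg}
|x|-1=\sum_j|y_j|-\sum_i n_i(u)\rho(L_i).
\end{equation}
This holds for every generic link, and it proves the second claim of Theorem~\ref{thm:d2}.

\subsection{Proof that $\df^2=0$}

Since $\df^2$ is a derivation, it suffices to consider a chord $x$. The terms of $\df^2x$ correspond to \dfn{broken polygons}. These consist of $u_1\in\Delta(x)$, an undistinguished corner of $u_1$ with some label $y$, and $u_2\in\Delta(y)$.

An \dfn{obtuse polygon} is a polygon of weight $1$ with exactly one obtuse corner and with a distinguished corner, possibly the same one, labeled $\bar x$. It defines a monomial just as an element of $\Delta(x)$ does. Two \dfn{rays} of $u^{-1}(\Gamma)$ enter its interior from the obtuse corner. The next lemma therefore shows that the terms of $\df^2x$ cancel in pairs.

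\begin{lem}
There is a bijection, preserving monomials, between broken polygons and obtuse polygons with a chosen ray.
\end{lem}

\begin{proof}
\emph{Cutting.} Follow the ray straight through the finite graph $u^{-1}(\Gamma)$ until it first reaches $\df P$ or a point already visited. Let $o$ be a point just before the end of this path.

First cut $P$ along the path as far as $o$. The result is a disc $P'$ with a slit whose tip is $o$. The obtuse corner has become a smooth boundary point and a convex corner with the same label.

The rest of the path is a properly embedded arc in $P'$. It ends transversely at a smooth point of $\df P'$, because no branch of $\Gamma$ enters a convex corner. Cutting along it gives two polygons, each with one new convex corner. The new corners cover adjacent quadrants, so their labels are complementary. The two weights therefore sum to $2$, and both equal $1$ by Lemma~\ref{lem:weight}. Let $u_1$ be the piece containing the distinguished corner. Let $u_2$ be the other piece, with its new corner distinguished. This is a broken polygon.

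\emph{Gluing.} The two matched corners of a broken polygon cover adjacent quadrants. Glue the polygons along a short initial segment of the common side of these quadrants. We get a disc $P'$ with a slit. All its corners are convex, and it has at least one, namely the distinguished corner of $u_1$. The two arcs of $\df P'$ leaving the tip run along the same path in $\Gamma$. Follow them until one reaches a corner.

They cannot reach corners at the same moment. The corners would be distinct, since the sides of a convex corner lie on different branches. They would then cover adjacent quadrants, and gluing the two arcs would merge them into a smooth boundary point. Having removed two pairs of complementary labels, we would have a polygon of weight $1+1-2=0$, contrary to Lemma~\ref{lem:weight}.

So gluing the two arcs joins a convex corner to a smooth point, producing an obtuse corner with the same label. The arcs meet only at the tip, so the result is a disc. Its weight is $1+1-1=1$, and the seam selects a ray.

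The seam runs straight, and it does not meet itself or return to the boundary before its last point. Hence cutting and gluing undo one another, stage by stage. The word of the obtuse polygon is that of $u_1$ with $y$ replaced by the word of $u_2$. The powers of $T$ agree because the seam is traversed once in each direction.
\end{proof}

\section{Proof of Invariance}\label{sec:inv}

\begin{prop}\label{prop:local}
Every mild knot $K$ has a neighborhood in which all generic knots have stable tame isomorphic algebras.
\end{prop}

Theorem~\ref{thm:inv} follows. Cover the path given by Lemma~\ref{lem:mild} with such open neighborhoods. Two that overlap have a generic knot in common, so the stable tame isomorphism type is the same at both ends. We prove the proposition in five steps.

\subsection{Step 1: The Link $K_0\cup K_1$}

By the neighborhood theorem, the lengths of the chords of $K$ are bounded away from $0$, and hence, by taking complements, from $1$. So the chords form a compact set. They are isolated because $K$ is mild, so there are finitely many.

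Choose a finite nonempty subset of $\Pi(K)$ containing their projections. It contains every exceptional point on $\Pi(K)$. Take disjoint small charts $B_v$ centered at its points. Over these charts, $K$ consists of finitely many arcs, each meeting a central fiber once. Choose a positive Morse function $g$ on $K$ with two critical points inside each arc, a minimum before the central fiber and a maximum after it, and with no others.

Let $0<\epsilon'\ll\epsilon\ll1$. Consider knots $K_i=j^1f_i$ such that $L=K_0\cup K_1$ is generic and
\[\|f_0\|_{C^3}<\epsilon',\qquad \|f_1-\epsilon g\|_{C^3}<\epsilon'.\]
We will show that $\alg(K_0)$ and $\alg(K_1)$ are stable tame isomorphic. This proves Proposition~\ref{prop:local}, because for any two generic choices of $K_0$ there is a $K_1$ that works for both.

A chord of $L$ has \dfn{type} $ij$ if it runs from $K_i$ to $K_j$. As $\epsilon\to0$, chords of $L$ can accumulate only at chords of $K$ or at trajectories of length $0$ or $1$. So there are three kinds.
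\begin{enumerate}
\item The \dfn{tiny} chords have type $01$ and lie at the critical points of the positive function $f_1-f_0$. In cyclic order they are $q_1,p_1,\dots,q_N,p_N$, with $q_j$ at the minima and $p_j$ at the maxima.
\item The complements of the tiny chords have type $10$.
\item Every other chord is close to a chord $c$ of $K$, its \dfn{parent}.
\end{enumerate}
Represent $c$ by a pair of strands $(A,A')$, and let $A_i$ and $A_i'$ be the nearby strands of $K_i$. The chords of type $ij$ with parent $c$ correspond to the points where the projections of $A_i$ and $A'_j$ cross. If $c$ is transverse, there is exactly one, which we call $c_{ij}$. If $c$ is quadratic, there are either none or two.

The tiny chords cut each $K_i$ into \dfn{inner} arcs, which lie over the charts, and \dfn{outer} arcs, which join them. All chords with a parent have their endpoints on inner arcs. Corresponding arcs of $K_0$ and $K_1$ bound a thin bigon, which we call a \dfn{lens}. An outer lens is embedded in $\Sigma$, and an inner lens is embedded in some $\widetilde B_v$. Place the two base points on the two sides of one outer lens.

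Each critical point of $g$ projects to the center of a disc that $\Pi(K)$ cuts into two halves. These discs do not depend on $\epsilon$. So we can fix $\delta>0$ such that the following hold for all small $\epsilon$.
\begin{itemize}
\item[(S1)] At a tiny crossing, the two quadrants not in lenses lie in components of $\Sigma\setminus\Pi(L)$ of area greater than $2\delta$.
\item[(S2)] The complement of each $B_v$, and of each outer lens, has area greater than $2\delta$.
\item[(S3)] Tiny chords have length less than $\delta$. A chord with a parent has length greater than $2\delta$, and its length differs from that of its parent by less than $\delta$.
\end{itemize}

\subsection{Step 2: Small Polygons}

We first describe three kinds of \dfn{model} polygon. In each case the weight is close to $1$, so it equals $1$ by Lemma~\ref{lem:weight}.

\emph{Lenses.} A lens joins adjacent tiny chords $p$ and $q$, and its labels are either $\bar p,q$ or $\bar q,p$. Since $\ell(p)>\ell(q)$, equation \eqref{eq:area} shows that they are $\bar p,q$. So the lens contributes $q$ to $\df p$. There is no power of $T$, because the two base points are passed in opposite directions.

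\emph{Bigons.} Suppose that $c$ is quadratic and is the parent of two chords of type $ij$. The projections of $A_i$ and $A'_j$ bound a small bigon. Name the two chords $c'_{ij}$ and $c''_{ij}$ so that this bigon contributes $c''_{ij}$ to $\df c'_{ij}$.

\emph{Triangles.} Suppose that $c$ is transverse. The projection of $A_0$ cuts the lens between $A_0'$ and $A_1'$ into two triangles. Take the one containing the minimum $q'$ of this lens. Its boundary passes from $A_1'$ to $A_0'$ at $q'$, then to $A_0$, and then back to $A_1'$. So it contributes $q'c_{00}$ to $\df c_{01}$. In the same way, $A_1'$ cuts a triangle from the lens between $A_0$ and $A_1$, containing its minimum $q$. This triangle contributes $c_{11}q$ to $\df c_{01}$.

\begin{lem}\label{lem:small}
Let $u\in\Delta(x)$ have area less than $2\delta$, and suppose that neither $x$ nor any letter of $u$ has type $10$.
\begin{enumerate}
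\item[(a)] If $x$ is tiny, then $u$ is a lens.
\item[(b)] Suppose that $x$ has parent $c$ and that exactly one letter $y$ of $u$ is not tiny. Then $y$ has parent $c$. Moreover, either $u$ is a model bigon or triangle, or else $c$ is quadratic, $x$ has type $01$, and $y$ has type $00$ or $11$.
\end{enumerate}
\end{lem}

\begin{proof}
The boundary can pass from $K_0$ to $K_1$ only at the distinguished corner. Hence $u$ has exactly one letter of type $01$ if $x$ has type $01$, and none otherwise. In case (a), all letters are tiny by \eqref{eq:area} and (S3), so $u$ is a bigon with two tiny corners. In case (b), $u$ is a bigon with no tiny corner or a triangle with one.

By (S1) and (D1), the only quadrants that $u$ can cover at a tiny crossing are the two opposite ones in lenses. In particular, no edge of $u$ passes through a tiny crossing, since $u$ would then cover two adjacent quadrants. Also, a tiny letter must be a minimum, as the lens quadrants at a maximum $p$ are labeled $\bar p$.

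In case (a), it follows that $u$ has the same boundary as a lens. If this is an outer lens, then $u$ lies in it by (S2) and (D1), and equals it by (D2).

In all remaining cases every edge lies on an inner arc; in case (b) this is because every edge has an end at $x$ or $y$. So $u(\df P)$ lies in a single chart $B_v$, and by (S2) and (D1) so does $u(P)$. Since $P$ is simply connected and $u$ branches to order $m$ over $v$, it lifts to an immersion into $\widetilde B_v$. Each lifted edge runs injectively along the projection of one strand. Case (a) now follows from (D2).

In case (b), choose the lift in which $x$ runs from $A_i$ to $A'_j$. If $u$ is a bigon, its corners are two distinct crossings of these two strands. So $c$ is quadratic, and $u$ is the model bigon by (D2).

If $u$ is a triangle, then $x$ has type $01$, and two edges lie on $A_0$ and $A_1'$. The third edge meets one of them at a tiny corner, so it lies on $A_1$ or $A_0'$. Hence $y$ has parent $c$ and type $11$ or $00$. When $c$ is transverse, this determines all three vertices and edges, and $u$ is a model triangle by (D2).
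\end{proof}

\subsection{Step 3: The Algebra $\cyl$}

If $x$ has type $10$, then every polygon in $\Delta(x)$ has a letter of type $10$. So $\df$ descends to the quotient of $\alg(L)$ by the chords of type $10$. In this quotient, $\df$ preserves the number of letters of type $01$. By \eqref{eq:area}, (S3) and Lemma~\ref{lem:small}(a),
\[\df q_j=0,\qquad \df p_j=q_j+q_{j+1},\]
with indices modulo $N$. Therefore $\df$ descends further when we set all $p_j=0$ and all $q_j=1$. Call the resulting algebra $\cyl$.

It is freely generated by the chords of types $00$, $11$ and $01$ that have a parent, and $\df^2=0$ by Theorem~\ref{thm:d2}. If $x$ has type $ii$, the polygons that survive in $\df x$ are exactly those with boundary on $K_i$. Thus $\alg(K_0)$ and $\alg(K_1)$, with their own differentials, are subalgebras of $\cyl$.

To grade $\cyl$, apply \eqref{eq:deg} to the lenses. Those without base points connect all the tiny chords in a chain. So all $q_j$ have the same degree $d$, and all $p_j$ have degree $d+1$. The remaining lens then gives $\rho(K_0)=\rho(K_1)$, so $|T|$ is defined and $\df$ has degree $-1$. Now subtract $d$ from the degree of each chord of type $01$. In the first quotient $\df$ still has degree $-1$, and the relations $q_j=1$ are homogeneous. If any degrees are irrational, compose the grading with a $\qq$-linear retraction $\rr\to\qq$. We obtain a rational grading of $\cyl$ extending those of $\alg(K_0)$ and $\alg(K_1)$.

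\subsection{Step 4: Leading Terms}

For a generator $x$ of $\cyl$, let $\lambda(x)$ be the length of its parent. In a formula for $\df x$, write $\equiv$ for equality up to an element of the unital subalgebra generated by the $y$ with $\lambda(y)<\lambda(x)$.

Suppose that a polygon contributing to $\df x$ has a letter $y$ with $\lambda(y)\geq\lambda(x)$. By \eqref{eq:area} and (S3), its area and the lengths of its other letters sum to $\ell(x)-\ell(y)<2\delta$. So the other letters are tiny, and Lemma~\ref{lem:small}(b) applies. For transverse $c$ we obtain
\begin{equation}\label{eq:lead1}
\df c_{01}\equiv c_{00}+c_{11}.
\end{equation}
For quadratic $c$, whenever the indicated chords exist, we obtain
\begin{equation}\label{eq:lead2}
\df c'_{00}\equiv c''_{00},\qquad \df c'_{11}\equiv c''_{11},\qquad \df c'_{01}\equiv c''_{01}+h_c.
\end{equation}
Here $h_c$ is a sum of chords of types $00$ and $11$ with parent $c$.

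\subsection{Step 5: Changing Generators}

Order the generators of $\cyl$ by $\lambda$. Break ties by type, in the order $00$, $11$, $01$, and then arbitrarily. The generators outside $\alg(K_0)$ are partitioned into pairs $(a,b)$ of the forms
\[(c_{01},c_{11}),\qquad(c'_{11},c''_{11}),\qquad(c'_{01},c''_{01}).\]
For each pair, \eqref{eq:lead1} and \eqref{eq:lead2} say that $\df a$ is $b$ plus a polynomial in generators that precede $b$. Working from the last $b$ to the first, replace each $b$ by $\tilde b=\df a$. These are elementary changes, and they fix $\alg(K_0)$. In the new generators,
\[\df a=\tilde b,\qquad\df\tilde b=\df^2a=0.\]
Thus $\cyl$ is tame isomorphic to a stabilization of $\alg(K_0)$.

Equations \eqref{eq:lead1} and \eqref{eq:lead2} are symmetric in the types $00$ and $11$, so $\cyl$ is also tame isomorphic to a stabilization of $\alg(K_1)$. This proves Proposition~\ref{prop:local}, and with it Theorems~\ref{thm:inv} and~\ref{thm:main}. \qed

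\begin{thebibliography}{99}

\bibitem{chv} Yu.~Chekanov, \emph{Differential algebra of Legendrian links}, Invent. Math. \textbf{150} (2002), 441--483.

\bibitem{er} N.~M. Eagles and Z.~Rong, \emph{Invariants of Legendrian knots in thickened convex surfaces}, arXiv:2604.22053.

\bibitem{ees} T.~Ekholm, J.~Etnyre, and M.~Sullivan, \emph{Orientations in Legendrian contact homology and exact Lagrangian immersions}, Internat. J. Math. \textbf{16} (2005), 453--532.

\bibitem{ek} T.~Ekholm and T.~K\'alm\'an, \emph{Isotopies of Legendrian 1-knots and Legendrian 2-tori}, J. Symplectic Geom. \textbf{6} (2008), 407--460.

\bibitem{egh} Ya.~Eliashberg, A.~Givental, and H.~Hofer, \emph{Introduction to symplectic field theory}, Geom. Funct. Anal. (2000), Special Volume, Part II, 560--673.

\bibitem{en} J.~Etnyre and L.~Ng, \emph{Legendrian contact homology in $\rr^3$}, arXiv:1811.10966.

\bibitem{gei} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

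\bibitem{lic} J.~Licata, \emph{Invariants for Legendrian knots in lens spaces}, arXiv:0901.4226.

\bibitem{ls} J.~Licata and J.~Sabloff, \emph{Legendrian contact homology in Seifert fibered spaces}, Quantum Topol. \textbf{4} (2013), 265--301. Section numbers and descriptions of proofs refer to arXiv:1012.2421.

\bibitem{liu} H.~Liu, \emph{Partially wrapped contact Fukaya categories of 1-jet spaces}, arXiv:2611.01689.

\bibitem{mis} K.~Mishachev, \emph{The $N$-copy of a topologically trivial Legendrian knot}, J. Symplectic Geom. \textbf{1} (2003), 659--682.

\bibitem{nrssz} L.~Ng, D.~Rutherford, V.~Shende, S.~Sivek, and E.~Zaslow, \emph{Augmentations are sheaves}, Geom. Topol. \textbf{24} (2020), 2149--2286.

\bibitem{pr} Y.~Pan and D.~Rutherford, \emph{Functorial LCH for immersed Lagrangian cobordisms}, arXiv:1905.08730.

\bibitem{sab} J.~Sabloff, \emph{Invariants of Legendrian knots in circle bundles}, Commun. Contemp. Math. \textbf{5} (2003), 569--627.

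\end{thebibliography}

\end{document}
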